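# A short proof that symplectic cocycles over partially hyperbolic maps have stably positive exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poletti proved that the top Lyapunov exponent is positive on an open and dense set of fiber-bunched Hölder $Sp(2d,\mathbb R)$ cocycles over two classes of partially hyperbolic maps: those with compact center leaves, and time-one maps of Anosov flows. We give a short proof. It needs neither the Avila–Xu density theorem, which rests on Kotani theory, nor Oseledets splittings, nor the closedness of $su$-states. Apart from the invariance principle and standard hyperbolic theory, which the original proof also uses, the argument is elementary.

## 1. The theorem

Let $f$ be a partially hyperbolic diffeomorphism of a compact manifold $M$, with splitting $E^s\oplus E^c\oplus E^u$ into nonzero bundles. Let $\mu$ be an invariant probability measure. We consider the two classes of [P].

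**Class A.** The map $f$ is dynamically coherent, and its center leaves are compact and form a fiber bundle $\pi:M\to\tilde M$. Thus $f$ induces a hyperbolic homeomorphism $\tilde f$ of $\tilde M$. The measure $\mu$ is ergodic with zero center exponents. Its projection $\pi_*\mu$ has full support and is locally equivalent to a product of measures on local unstable and stable sets.

**Class B.** The map $f$ is the time-one map of a $C^2$ Anosov flow $\phi_t$, and $\mu$ is an SRB measure of the flow.

Put $J=\begin{pmatrix}0&I_d\\-I_d&0\end{pmatrix}$ and $G=Sp(2d,\mathbb R)=\{a:aJa^T=J\}$, with Lie algebra $\mathfrak g$. Throughout, $N=2d+\dim G$. For $A:M\to G$ and $n\ge1$ write
$$A^n(x)=A(f^{n-1}x)\cdots A(x),\qquad A^{-n}(x)=A^n(f^{-n}x)^{-1},$$
$$L(A)=\lim_{n\to\infty}\frac1n\int\log\|A^n\|\,d\mu\ \ge 0 .$$

Let $\rho_s,\rho_u<1$ be the continuous functions bounding $\|Df|_{E^s}\|$ and $\|(Df|_{E^u})^{-1}\|$ in the definition of partial hyperbolicity. Fix $0<\alpha\le1$. An $\alpha$-Hölder map $A$ is *fiber bunched* if, for both $\rho=\rho_s$ and $\rho=\rho_u$,
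$$\|A^n(x)\|\,\|A^n(x)^{-1}\|\prod_{j=0}^{n-1}\rho(f^jx)^\alpha$$
tends to zero exponentially, uniformly in $x$. This is the standard condition that provides both holonomies, and is the sense in which [P] uses the term. Let $\mathcal B$ be the set of fiber-bunched cocycles. It is open in the $\alpha$-Hölder topology.

**Theorem.** *In class A and in class B, $L>0$ on an open and dense subset of $\mathcal B$.*

*More precisely, there are smooth functions $\psi_0,\dots,\psi_N$ on $M$ with the following property. For every $A\in\mathcal B$ there are arbitrarily small $Y_0,\dots,Y_N\in\mathfrak g$ such that $L>0$ on a neighborhood of*
$$A_Y=A\exp\Big(-\sum_{i=0}^N\psi_iY_i\Big).$$

The first sentence is Theorems A and B of [P], where "non-zero exponents" means $L>0$. It also contains Theorem C of [P].

### Previous work

Results of this kind are due to Bonatti, Gómez-Mont and Viana [BGV] over hyperbolic maps, and to Viana [V] over nonuniformly hyperbolic maps. Avila, Santamaria and Viana [ASV] treated accessible, center-bunched, volume-preserving partially hyperbolic maps. Over an arbitrary non-periodic base, density of $L>0$, without openness, was proved by Avila [A] for $d=1$ and by Xu [X] for all $d$.

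For classes A and B, the only proof I know is Poletti's [P]; see also the recent survey [MP]. Besides the invariance principle, it has four parts:

1. Xu's theorem produces a positive exponent on a periodic center leaf. That theorem rests on Kotani theory for symplectic cocycles. Periodic leaf dynamics needs a separate argument [P, §11].
2. The Oseledets spaces on that leaf are moved inductively by symplectic transvections [P, §§9–10].
3. Continuous holonomy-invariant disintegrations of projective measures are constructed, separately for each class [P, §§7–8].
4. Limits of $s$-states and $u$-states are shown to be $s$-states and $u$-states [P, Appendix].

### What is new

We use none of these four parts. Parts 1 and 2 are replaced by Proposition 1. Its point is that one does not need a positive exponent on a center leaf. It suffices that return matrices stay away from elements of finite order, and this follows from counting zeros of trigonometric polynomials. Parts 3 and 4 are replaced by a single compactness argument, Lemma 5. As a by-product, all perturbations lie in a fixed finite-dimensional family.

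Several ideas are borrowed. Perturbing by rotations goes back to Herman and is used in [A, X]. Lemma 2 is in the spirit of Wegner's estimate. The unbounded case of Lemma 3 is Furstenberg's lemma [F]. Our use of return matrices resembles K. Schmidt's essential values. Perturbing holonomies at homoclinic points and along loops comes from [BGV, V, ASV], and is also done in [P].

## 2. Destroying invariant sections

This section uses no hyperbolic dynamics. Let $\mathbb P=\mathbb{RP}^{2d-1}$, and let $\mathcal M$ be the compact metrizable space of probability measures on $\mathbb P$. The group $G$ acts continuously on $\mathcal M$. Recall that $G$ is connected, unbounded, contained in $SL(2d,\mathbb R)$ and transitive on $\mathbb P$, and that $\mathfrak g$ is simple.

**Proposition 1.** *Let $h_0,\dots,h_N$ be homeomorphisms of a compact metric space $K$ that preserve a probability measure $\nu$. Let $P_i,Q_i:K\to G$ be continuous. Then every open neighborhood $V$ of $I$ in $G$ contains elements $g_0,\dots,g_N$ for which the system*
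$$m(h_it)=P_i(t)\,g_i\,Q_i(t)\,m(t)\qquad(\nu\text{-a.e. }t,\ \ 0\le i\le N)\tag{1}$$
*has no measurable solution $m:K\to\mathcal M$.*

We need three lemmas about matrices. In the first, what matters is that the bound does not depend on $n$ or on the $a_j$.

**Lemma 2.** *Let $\Phi(\theta)=a_ne^{\theta J}a_{n-1}\cdots a_1e^{\theta J}a_0$, where $n\ge1$ and $a_j\in G$. For $0<\eta\le\frac12$, the set*
$$X=\{\theta\in[0,2\pi):\|\Phi(\theta)-I\|<\eta\}$$
*has Lebesgue measure at most $32d^2\eta$.*

*Proof.* Let $\Phi_j=a_je^{\theta J}\cdots e^{\theta J}a_0$ be the partial products. Since $a^{-1}J=Ja^T$ for $a\in G$,
$$\Phi^{-1}\Phi'=\sum_{j=0}^{n-1}\Phi_j^{-1}J\Phi_j=J\sum_{j=0}^{n-1}\Phi_j^T\Phi_j .$$
Each $\Phi_j^T\Phi_j$ is positive definite with determinant $1$, so its trace is at least $2d$. Hence $\|\Phi^{-1}\Phi'\|\ge n$. On $X$ we have $\|\Phi^{-1}\|\le2$, and so $\|\Phi'\|\ge n/2$.

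Since $e^{\theta J}=\cos\theta\,I+\sin\theta\,J$, each entry $\varphi$ of $\Phi$ is a trigonometric polynomial of degree at most $n$. It is either constant or takes each value at most $2n$ times. On $X$ its values lie in an interval of length $2\eta$, so $\int_X|\varphi'|\le4n\eta$. Summing over the $4d^2$ entries gives $\frac n2\operatorname{Leb}(X)\le16d^2n\eta$. ∎

Call a set $\mathcal T\subset\mathcal M$ *thin* if at least one of the following holds:

- (a) there are two hyperplanes whose union carries every $m\in\mathcal T$;
- (b) there is a nonzero $Y\in\mathfrak g$ such that $\exp(\mathbb RY)$ fixes every $m\in\mathcal T$.

**Lemma 3.** *Let $E\subset G$ be a closed set with no element of finite order. For any sequence $a_k\in E$, the set $\mathcal T=\{m\in\mathcal M:a_km\to m\}$ is thin.*

*Proof.* First let $(a_k)$ be any unbounded sequence in $G$. Along a subsequence, $a_k/\|a_k\|$ converges to a nonzero singular matrix $b$, and $a_k(\ker b)$ converges to a proper subspace $W$. If $v\notin\ker b$, then $a_k[v]\to[bv]$. If $v\in\ker b$, then $a_k[v]$ accumulates only on $\mathbb P(W)$. Let $\delta$ denote the distance to $\mathbb P(\operatorname{im}b)\cup\mathbb P(W)$. If $a_km\to m$, dominated convergence gives
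$$\int\delta\,dm=\lim_k\int\delta(a_kx)\,dm(x)=0 .$$
So (a) holds.

If $(a_k)$ is bounded, a subsequence converges to some $a\in E$, which fixes every $m\in\mathcal T$. If the powers of $a$ are unbounded, apply the first paragraph to them. Otherwise their closure is an infinite compact Lie group. It has positive dimension, so (b) holds. ∎

**Lemma 4.** *If $\mathcal T_1,\dots,\mathcal T_N$ are thin, then $\bigcap_ib_i\mathcal T_i=\emptyset$ for all $(b_1,\dots,b_N)$ in an open and dense subset of $G^N$.*

*Proof.* Suppose $G$ acts irreducibly on a real vector space of dimension $n$, and let $e_1,\dots,e_n$ be nonzero vectors. The orbit of each $e_i$ spans, so we can choose $b_1,\dots,b_n$ successively to make $b_1e_1,\dots,b_ne_n$ a basis. The determinant of these vectors is analytic on the connected manifold $G^n$. They therefore form a basis for all $(b_i)$ in an open dense set. We call such $(b_i)$ generic.

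Among the $\mathcal T_i$, either $2d$ satisfy (a) or $\dim G$ satisfy (b).

In the first case, apply the observation to linear forms defining the hyperplanes, once for each of the $2^{2d}$ ways to pick one hyperplane from each pair. For generic $(b_i)$, the $2d$ translated unions have no common point in $\mathbb P$. No probability measure is carried by all of them.

In the second case, apply the observation to the adjoint representation. For generic $(b_i)$, the vectors $\operatorname{Ad}(b_i)Y_i$ span $\mathfrak g$, so any measure in the intersection is $G$-invariant. Such a measure has full support, by transitivity. It is also carried by two hyperplanes, by the first paragraph of the proof of Lemma 3. This is impossible. ∎

**Proof of Proposition 1.**

*Step 1: close returns.* For each $k$, take a finite Borel partition of $K$ into cells of diameter less than $1/k$. For almost every $t$, let $n_k(t)\ge1$ be the first time the $h_0$-orbit of $t$ returns to the cell of $t$. Put $r_k(t)=h_0^{n_k(t)}(t)$. On each cell $r_k$ is a first return map, so it preserves $\nu$. It moves points by less than $1/k$. By Lusin's theorem,
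$$m\circ r_k\to m\ \text{ in measure, for every measurable }m:K\to\mathcal M.\tag{2}$$
Put $H_\theta=P_0e^{\theta J}Q_0$, and define the return matrices
$$\Phi_k(\theta,t)=H_\theta\big(h_0^{n_k(t)-1}t\big)\cdots H_\theta(h_0t)\,H_\theta(t).$$

*Step 2: choice of $g_0$.* Choose $\varepsilon\in(0,1)$ such that $e^{\theta J}\in V$ for $0\le\theta\le\varepsilon$. Choose $\eta>0$ with $32d^2\eta<\varepsilon/(2N)$. The set
$$E=\{a\in G:\|a^q-I\|\ge2^{-q}\eta\ \text{ for all }q\ge1\}$$
is closed and has no element of finite order. Lemma 2 applies to each power $\Phi_k(\cdot,t)^q$. Summing over $q$ gives
$$\operatorname{Leb}\{\theta\in[0,2\pi):\Phi_k(\theta,t)\notin E\}\le32d^2\eta .$$
By Fubini's theorem and Fatou's lemma,
$$\int_0^\varepsilon\liminf_k\nu\{t:\Phi_k(\theta,t)\notin E\}\,d\theta<\frac{\varepsilon}{2N}.$$
Fix $\theta\in[0,\varepsilon]$ at which the integrand is less than $1/(2N)$. Put $g_0=e^{\theta J}$ and drop $\theta$ from the notation. After passing to a subsequence,
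$$\nu\{t:\Phi_k(t)\notin E\}<\frac1{2N}\quad\text{for all }k.\tag{3}$$

*Step 3: choice of $g_1,\dots,g_N$.* Let $D$ be a countable dense subset of $V^N$. Suppose that (1) has a solution $m^g$ for every $g=(g_1,\dots,g_N)\in D$. Iterating the equation for $i=0$ gives $\Phi_k(t)m^g(t)=m^g(r_kt)$ almost everywhere. By (2) and a diagonal argument, along a further subsequence,
$$\Phi_k(t)\,m^g(t)\to m^g(t)\quad\text{for all }g\in D\text{ and almost every }t.\tag{4}$$

By (3), each set
$$X_k=\{t:\Phi_k(h_it)\in E\text{ for }1\le i\le N\}$$
has measure at least $\frac12$. So does the set of points that lie in infinitely many $X_k$. Fix one such point $t$ for which (4) holds at $h_1t,\dots,h_Nt$, and (1) holds at $t$ for every $m^g$, $g\in D$. These requirements exclude only a null set.

Apply Lemma 3 to the matrices $\Phi_k(h_it)$, along those $k$ with $t\in X_k$. It shows that each set $\mathcal T_i=\{m^g(h_it):g\in D\}$ is thin. But by (1),
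$$m^g(t)\in\bigcap_{i=1}^N\big(P_i(t)g_iQ_i(t)\big)^{-1}\mathcal T_i\qquad\text{for every }g\in D.$$
By Lemma 4, this intersection is empty for all $g$ in an open dense subset of $G^N$. That subset meets $D$, a contradiction. ∎

## 3. Standard facts

We quote the following facts. All of them predate [P] and are also inputs to the proof there.

**(H) Holonomies** [ASV, §3]. Let $B\in\mathcal B$. If $x,y$ lie in one strong stable leaf, the limit
$$H^B_{xy}=\lim_{n\to+\infty}B^n(y)^{-1}B^n(x)\in G$$
exists. If they lie in one strong unstable leaf, the same holds with $n\to-\infty$. These limits are continuous in $(B,x,y)$ as long as the leaf distance from $x$ to $y$ stays bounded.

**(IP) Invariance principle** ([L]; [ASV, Theorem 4.1]). If $B\in\mathcal B$ and $L(B)=0$, there are a Borel set $M'$ of full $\mu$-measure and a Borel map $x\mapsto m_x\in\mathcal M$ such that $m_y=H^B_{xy}m_x$ whenever $x,y\in M'$ lie in one strong stable or strong unstable leaf.

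Here the $m_x$ are the conditional measures of any invariant measure of the projective cocycle that projects to $\mu$. Ergodicity is not required.

**Product coordinates.** Both classes have the same local description. There are:

- a metric space $\Sigma=U\times S$, with fully supported probability measures $\mu^u$ on $U$ and $\mu^s$ on $S$;
- a space $C$ and a continuous map $(\xi,t)\mapsto\xi(t)$ from $\Sigma\times C$ to $M$, such that each $\xi(\cdot)$ parametrizes a center leaf;
- nonzero Radon measures $\nu_\xi$ on $C$, depending continuously on $\xi\in\Sigma$.

They have the following properties.

**(C1)** If $\xi,\xi'$ lie on one horizontal $U\times\{s\}$, there is a homeomorphism $h_{\xi\xi'}=h_{\xi'\xi}^{-1}$ of $C$ such that $\xi'(h_{\xi\xi'}t)$ lies in the strong unstable leaf of $\xi(t)$, at locally bounded leaf distance. The same holds for verticals $\{u\}\times S$ and strong stable leaves. The point $h_{\xi\xi'}t$ is continuous in $(\xi,\xi',t)$.

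**(C2)** The map $h_{\xi\xi'}$ sends $\nu_\xi$ to $\nu_{\xi'}$.

**(C3)** If $\mu(M')=1$, then for $(\mu^u\times\mu^s)$-almost every $\xi$ we have $\xi(t)\in M'$ for $\nu_\xi$-almost every $t$.

**(C4)** $\Sigma$ contains a periodic point $p$ that has a homoclinic orbit $\mathcal O$. This orbit meets the vertical through $p$. It meets the horizontal through $p$ in a sequence of distinct points converging to $p$.

Here and below, "orbit" means $\tilde f$-orbit in class A and flow orbit in class B. We recall where this description comes from.

*Class A.* The hyperbolic homeomorphism $\tilde f$ is transitive and $\tilde M$ is infinite, so there is a periodic point $p$ with a homoclinic point. Let $\Sigma$ be a small open product neighborhood of $p$. Let $C=\pi^{-1}(p)$, and let $\xi(t)$ be a trivialization of the bundle over $\Sigma$. The $h_{\xi\xi'}$ are the strong holonomies between center leaves, and the $\nu_\xi$ are the conditional measures of $\mu$. Since the center exponents vanish and $\pi_*\mu$ has local product structure, these conditional measures have a continuous, holonomy-invariant version. This is the invariance principle of Avila and Viana [AV, Theorem D], applied to $f$ as a cocycle over $\tilde f$.

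*Class B.* An SRB measure is a finite convex combination of flow-ergodic SRB measures [BR], and $L$ is nonnegative and affine in $\mu$. So we may assume that $\mu$ is ergodic for the flow. Its support is then a transitive hyperbolic attractor $\Lambda$, which contains a periodic point $p$ with a homoclinic orbit. Let $\Sigma$ be a small product neighborhood of $p$ in the intersection of $\Lambda$ with a disc transverse to the flow. In a flow box over $\Sigma$, the measure $\mu$ is equivalent to $\mu^u\times\mu^s\times dt$; this is the local product structure of equilibrium states [BR, Ha].

Take $C=\mathbb R$, $\xi(t)=\phi_t(\xi)$, and let every $\nu_\xi$ be Lebesgue measure. The flow preserves $\mu$, which gives (C3). It also preserves the strong foliations, so each $h_{\xi\xi'}$ is a translation, which gives (C2). We shrink $\Sigma$ so that these translations are by less than $\frac18$.

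## 4. Rectangles

A *path* is a sequence $\gamma=(\xi_0,\dots,\xi_l)$ in $\Sigma$ in which every step is horizontal or vertical. Its *lift from* $t\in C$ has vertices $x_k=\xi_k(t_k)$, where $t_0=t$ and $t_k=h_{\xi_{k-1}\xi_k}t_{k-1}$. Put
$$h_\gamma(t)=t_l,\qquad H^B_\gamma(t)=H^B_{x_{l-1}x_l}\cdots H^B_{x_0x_1},$$
using unstable holonomies for horizontal steps and stable holonomies for vertical steps.

If $\gamma$ is a loop based at $\xi$, then $h_\gamma$ preserves $\nu_\xi$. Consider the following equation for a measurable map $m:C\to\mathcal M$:
$$m(h_\gamma t)=H^B_\gamma(t)\,m(t)\qquad\text{for }\nu_\xi\text{-almost every }t.\tag{5}$$
If $m$ solves (5) for several loops based at $\xi$, it also solves it for their reversals and concatenations.

A *configuration* is a point $\omega=(u,u_0,\dots,u_{N+1},s,s')\in U^{N+3}\times S^2$. It defines $N+2$ rectangles based at $(u,s)$:
$$R_j:\quad(u,s)\to(u_j,s)\to(u_j,s')\to(u,s')\to(u,s).$$
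Call $(B,\omega)$ *solvable* if a single $m$ solves (5) for all the $R_j$. Let $Z=\{B\in\mathcal B:L(B)=0\}$, and let $\overline Z$ be its closure in $\mathcal B$.

**Lemma 5.** *If $B\in\overline Z$, then $(B,\omega)$ is solvable for every configuration $\omega$.*

*Proof.* We first show that the set of solvable pairs is closed. By uniqueness of disintegration, $(B,\omega)$ is solvable exactly when some measure on $C\times\mathbb P$ projects to $\nu_{(u,s)}$ and is invariant under the homeomorphisms
$$T_j(t,v)=\big(h_{R_j}t,\ H^B_{R_j}(t)v\big).$$
Take a convergent sequence of solvable pairs, with such measures $\lambda_k$ and maps $T_{j,k}$. Since $\mathbb P$ is compact and $\nu_\xi$ is continuous in $\xi$, a subsequence of $(\lambda_k)$ converges vaguely to a measure $\lambda$ with the required projection. Let $\varphi$ be continuous with compact support. By (H) and (C1), the functions $\varphi\circ T_{j,k}$ converge uniformly to $\varphi\circ T_j$, with supports in a fixed compact set. Hence $\int\varphi\circ T_j\,d\lambda=\int\varphi\,d\lambda$, and the limit pair is solvable.

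Now let $B\in Z$, and take $M'$ and $m_x$ from (IP). Choose $\omega$ at random with law $(\mu^u)^{N+3}\times(\mu^s)^2$. Each corner of each rectangle has law $\mu^u\times\mu^s$. By (C3) and (C2), for almost every $\omega$, all vertices of the lifts of the $R_j$ from $\nu_{(u,s)}$-almost every $t$ lie in $M'$. Then $m(t)=m_{\xi(t)}$, with $\xi=(u,s)$, solves (5) for all the $R_j$.

So for $B\in Z$, the pair $(B,\omega)$ is solvable for a dense set of $\omega$. Closedness gives the lemma. ∎

We may now use any configuration we like. We choose one whose loops can be perturbed independently.

**Lemma 6.** *There exist*

- *a configuration $\omega$ based at $p$;*
- *loops $\gamma_0,\dots,\gamma_N$, each a concatenation of rectangles of $\omega$ and their reversals, with $\gamma_i$ beginning with $R_i$;*
- *a compact set $K\subset C$ with $\nu_p(K)>0$, invariant under every $h_{\gamma_i}$;*
- *smooth functions $\psi_0,\dots,\psi_N$ on $M$;*

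*with the following property. If $x_0,x_1,\dots$ are the vertices of the lift of $\gamma_j$ from a point of $K$, then for all $i$, $k$ and $n\in\mathbb Z$,*
$$\psi_i(f^nx_k)=\begin{cases}1&\text{if }i=j,\ k=2,\ n=0,\\0&\text{otherwise.}\end{cases}$$

*Proof.* Write $p=(u,s)$. By (C4), $\mathcal O$ contains a point $z=(u,s')$ and distinct points $y_j=(u_j,s)$ converging to $p$. The points $w_j=(u_j,s')$ are distinct and converge to $z$. Each $w_j$ lies on the vertical of $y_j$ and on the horizontal of $z$. Its orbit is therefore asymptotic to the orbit of $p$ in both time directions.

Since $z$ is not on the orbit of $p$, any orbit with this asymptotic behavior meets a small neighborhood of $z$ in $\Sigma$ in a finite set. So the $w_j$ lie on infinitely many orbits. After renumbering, the orbits of $w_0,\dots,w_{N+1}$ differ from one another, from $\mathcal O$, and from the orbit of $p$. This defines $\omega$, and the corners of $R_j$ are $p,y_j,w_j,z$.

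Let $\Gamma\subset M$ be the union of the center leaves that make up these finitely many orbits, including $\mathcal O$ and the orbit of $p$. It is compact and $f$-invariant, and it contains all vertices of all lifts of the $R_j$.

*Class A.* Take $\gamma_i=R_i$ and $K=C$. The leaf $\pi^{-1}(w_i)$ is open and closed in $\Gamma$. Let $\psi_i$ equal $1$ on this leaf and $0$ on the rest of $\Gamma$.

*Class B.* Here $h_{R_j}(t)=t+\tau_j$ with $|\tau_j|<\frac12$. If all $\tau_j$ vanish, take $\gamma_i=R_i$ and $K=[0,\frac14]$. Otherwise renumber so that $\tau=\tau_{N+1}\ne0$, and take
$$\gamma_i=R_i\,R_{N+1}\,R_i^{-1}\,R_{N+1}^{-1}\quad\text{(traversed left to right)},\qquad K=[0,|\tau|/2].$$
In both cases $h_{\gamma_i}$ is the identity.

The vertex $x_2$ of the lift of $\gamma_i$ from $t$ is $\phi_{t+c_i}(w_i)$, for a constant $c_i$. The map $t\mapsto\phi_{t+c_i}(w_i)$ identifies $\mathbb R$ homeomorphically with an open subset of $\Gamma$. In this coordinate, $\psi_i$ must equal $1$ on $K$ and vanish on $K+n$ for all integers $n\ne0$. In the commutator case there is one more vertex on this orbit, coming from $R_i^{-1}$. It requires $\psi_i$ to vanish also on $K+\tau+n$ for all $n\in\mathbb Z$.

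All these translates lie at a uniformly positive distance from $K$. So any smooth $\psi_i$ that equals $1$ on the segment $K$, and is supported close enough to it in $M$, will do. ∎

## 5. Proof of the theorem

Take $\omega$, $\gamma_i$, $K$ and $\psi_i$ from Lemma 6. Let $A\in\mathcal B$. As $Y\to0$, the cocycle $A_Y$ tends to $A$ in the Hölder norm, so $A_Y\in\mathcal B$ for small $Y$.

Consider the lift of $\gamma_i$ from $t\in K$. By Lemma 6, $A_Y=A$ at all iterates of all its vertices, with the single exception
$$A_Y(x_2)=A(x_2)e^{-Y_i}.$$
The step from $x_1$ to $x_2$ is stable, so the formula in (H) gives $H^{A_Y}_{x_1x_2}=e^{Y_i}H^A_{x_1x_2}$. The step from $x_2$ to $x_3$ is unstable. Its holonomy involves only strictly negative iterates, so it is unchanged. All other steps are unchanged too. Therefore
$$H^{A_Y}_{\gamma_i}(t)=P_i(t)\,e^{Y_i}\,Q_i(t)\qquad(t\in K),$$
where $Q_i$ is the holonomy of $A$ along the first two steps and $P_i$ is its holonomy along the remaining steps.

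Apply Proposition 1 with $h_i=h_{\gamma_i}$ and with $\nu$ the normalized restriction of $\nu_p$ to $K$. It gives arbitrarily small $Y_0,\dots,Y_N$ such that, for $B=A_Y$, no $m$ solves (5) for all of $\gamma_0,\dots,\gamma_N$. Since the $\gamma_i$ are built from the rectangles of $\omega$, the pair $(A_Y,\omega)$ is not solvable. By Lemma 5, $A_Y\notin\overline Z$.

Thus the open set $\mathcal B\setminus\overline Z$, on which $L>0$, contains $A_Y$ for arbitrarily small $Y$. In particular it is dense in $\mathcal B$. ∎

**Remark.** If $M$ and $A$ are of class $C^r$, with $1\le r\le\infty$, then $A_Y\to A$ in $C^r$. So the theorem also holds for fiber-bunched $C^r$ cocycles in the $C^r$ topology.
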